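\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheoremstyle{dotless}{}{}{}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\renewenvironment{proof}{\par\noindent{\bfseries Proof:}}{\qed\par\medskip}
\setlist[enumerate]{label={(\arabic*)},itemsep=0pt}
\newcommand{\RCA}{\mathbf{RCA}_0}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\cat}{{}^\frown}
\title{Metrizing and ordering countable second countable spaces by forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
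\noindent
We give short proofs of Genovesi's characterization theorems for regular countable second countable (CSC) spaces. Over $\RCA$, a CSC space is metrizable exactly when it is uniformly $T_3$, and the metrizability of all $T_3$ CSC spaces is equivalent to arithmetic comprehension. The well-orderability of locally compact $T_2$ CSC spaces and the complete metrizability of scattered $T_3$ CSC spaces are each equivalent to arithmetic transfinite recursion. All the metrics and orders come from one recursion, which arranges the points of a space in a forest that determines the topology. One space gives all the reversals to arithmetic comprehension, and a second completes those to arithmetic transfinite recursion.
\end{abstract}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
This work concerns the axioms needed to metrize and to order countable topological spaces. We use the countable second countable (CSC) spaces of Dorais \cite{Do}, in which both points and basic open sets are coded by numbers. Ranks and embeddings of countable metric spaces and countable compact spaces had earlier been linked to arithmetic transfinite recursion by Friedman and Hirst \cite{FH}, Friedman \cite{Fr}, and Greenberg and Montalb\'an \cite{GM}. More recently, DeLapo and Gonzalez \cite{DG} computed the complexity of the index sets of the metrizable and the completely metrizable CSC spaces.

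Genovesi \cite{Ge} proved two main groups of results about regular CSC spaces. The first identifies the spaces which are metrizable over $\RCA$ and shows that metrization in general is equivalent to arithmetic comprehension. The second shows that the classical descriptions of locally compact and of scattered spaces are equivalent to arithmetic transfinite recursion. We reprove the first as Theorems \ref{met} and \ref{aca} and the second as Theorem \ref{atr}.

In \cite{Ge}, metrization passes through an effective normality theorem, a clopen basis, an algebra of clopen sets, and an embedding into $\Q$ built in stages. The general effective metrization theorem of Schr\"oder \cite{Sc} also goes through normality, and then through Urysohn's lemma (see \cite[Section 8]{BR}). Three further constructions in \cite{Ge} produce the linear orders, and complete metrics are obtained from a compactification and the theorem on $G_\delta$ subspaces. The reversals to arithmetic comprehension use several different spaces. Those to arithmetic transfinite recursion go through choices of compact neighborhoods and a principle about arrays of trees.

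Our proofs start from Lemma \ref{forest}. We give each point in turn a small neighborhood, and let its parent be the \emph{last} earlier point whose neighborhood contains it. No clopen sets have to be found beforehand, since the resulting forest supplies them. A point is then described by its list of ancestors, and the metrics, the embedding into $\Q$ and the orders are given by formulas in this list.

Several ingredients are borrowed. Addressing points by nested neighborhoods and ordering the addresses in the Kleene--Brouwer order is Genovesi's method \cite[Theorem 7.6, Construction 11.11]{Ge}. It is close to the classical inductive proofs by clopen partitions, for which see \cite{KR,PW}. Providing every clopen piece with two endpoints is the idea of Lynn's theorem \cite{Ly} as it is proved in \cite{Ge}. The existence of ranks is due to Friedman \cite{Fr}, and we include the usual pseudohierarchy argument. The space of Lemma \ref{K} is a variation on those of \cite[Proposition 4.20, Theorem 4.23]{Ge}, and trees with at most one path are also the source of the reversal in \cite[Section 10]{Ge}. What we add is the direct construction of the forest from regularity, and the resulting shorter deductions and reversals. The only results used without proof are the textbook facts of Section \ref{RM}.

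\part{Metrization and orderability}
After fixing definitions, we build the forest over $\RCA$ and use it to metrize and to order a space. The part ends with the reversal to arithmetic comprehension.

\section{Notation and reverse mathematics}\label{RM}
We write $\mathopen]a,b\mathclose[$ and $\mathopen]a,b]$ for open and half open intervals, and $0^m$ for a string of $m$ zeros. Finite sequences are coded so that proper initial segments have smaller codes. In the Kleene--Brouwer order, $\sigma<_{\mathrm{KB}}\tau$ if $\sigma$ properly extends $\tau$ or is smaller at their first difference. For $\RCA$, $\ACA$ and $\ATR$ we refer to Simpson \cite{Si}.

\begin{thm}\label{facts} (See \cite[III.1.3, III.7.2, V.1.3, V.1.9, V.5.2]{Si})
\begin{enumerate}
\item Over $\RCA$, arithmetic comprehension is equivalent to the existence of the range of every injection $\N\to\N$. It implies K\H{o}nig's lemma for finitely branching trees.
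\item $\ACA$ proves that a tree has no path if and only if $<_{\mathrm{KB}}$ well-orders it.
\item For each $\Sigma^1_1$ formula $\varphi(L)$, possibly with parameters, $\ACA$ proves that the sets satisfying $\varphi$ are not exactly the well-orders.
\item Over $\RCA$, arithmetic transfinite recursion is equivalent to the following: if each tree of a sequence $(T_n)_{n\in\N}$ has at most one path, then $\{n:T_n\text{ has a path}\}$ exists.
\end{enumerate}
\end{thm}

\section{Countable second countable spaces}
The definitions are those of \cite{Do,Ge}. Basic sets are always handled through their indices.

\begin{defin}
A CSC space is a set $X\subseteq\N$ with a sequence $(U_i)_{i\in\N}$ of subsets covering $X$, and a function $k$ such that $x\in U_{k(x,i,j)}\subseteq U_i\cap U_j$ whenever $x\in U_i\cap U_j$. A map $h$ is effectively continuous if some function assigns to each $x$ and each basic neighborhood of $h(x)$ a basic neighborhood of $x$ mapped into it. Such an injection $h$ is an effective embedding if some function also assigns to each $x$ and each basic neighborhood $U$ of $x$ a basic neighborhood of $h(x)$ whose preimage lies in $U$.
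\end{defin}
\noindent
Throughout, continuous maps, embeddings and homeomorphisms are meant in this effective sense. Over $\ACA$ the witnessing functions always exist.

\begin{defin}
A linear order has its open intervals, bounded or not, as basic sets. A countable metric space $(X,d)$ has as basic sets the balls $B(x,qa)$ with $q\in\Q_{>0}$. Here $a>0$ is a real such that no distance equals any $qa$, which makes membership in these balls decidable. For rational valued metrics we take $a=\sqrt2$. A CSC space is orderable, well-orderable, metrizable or completely metrizable if it is homeomorphic to a space of the corresponding kind.
\end{defin}

\begin{defin}
A CSC space is $T_3$ if it is $T_0$ and regular. It is $eT_2$ if some function assigns disjoint basic neighborhoods to distinct points. It is uniformly $T_3$, or $uT_3$, if it is $T_0$ and there are functions $R_0,R_1$ such that for $x\in U_i$ and $y\notin U_i$
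\[
x\in U_{R_0(x,i)}\subseteq U_i,\qquad y\in U_{R_1(x,i,y)}\subseteq X\setminus U_{R_0(x,i)}.
\]
It is effectively zero dimensional if some function $G$ satisfies $y\in U_{G(y,i)}\subseteq X\setminus U_i$ for $y\notin U_i$. It has an algebra of clopen sets if the basic sets are closed under intersection and complement, by functions on the indices.
\end{defin}

\begin{obs}\label{unif}
Homeomorphisms preserve being $uT_3$, since $R_0$ and $R_1$ can be composed with the witnessing functions. Over $\ACA$ every $T_3$ CSC space is $uT_3$: let $R_0(x,i)$ be the least index of a neighborhood of $x$ with closure in $U_i$, and let $R_1(x,i,y)$ be the least index that works.
\end{obs}

\begin{defin}
A set is compact if each cover of it by basic sets has a finite subcover. A space is locally compact (l.c.) if each point has a compact neighborhood. For $Y\subseteq X$, let $D(Y)$ be the collection of non isolated points of the subspace $Y$. We call $X$ scattered if $D(Y)\neq Y$ for all nonempty $Y\subseteq X$. A rank for $X$ is a well-order $R$ with sets $(X_r)_{r\in R}$ such that $X_0=X$, $X_{r+1}=D(X_r)$, intersections are taken at limits, and $\bigcap_rX_r$ has no isolated points.
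\end{defin}

\section{Forests}
This section contains the construction on which everything else rests.

\begin{defin}
A forest on $X\subseteq\N$ declares each $y\in X$ to be either a root or a child of some $x<y$ in $X$. In the second case it also gives $y$ a level in $\N$. Each point counts among its own ancestors and descendants. The cone $C(x)$ is the set of descendants of $x$, and
\[
C(x,m)=\{x\}\cup\bigcup\{C(y):y\text{ is a child of }x\text{ of level at least }m\}.
\]
A row is the set of all children of a given point which have a given level. A chain is an infinite sequence in which each term is a proper descendant of the previous one. A forest without chains is well-founded.
\end{defin}
\noindent
The sets $C(x,m)$ are uniformly decidable and decrease with $m$, and $y\in C(x,m)$ implies $C(y,m)\subseteq C(x,m)$. So they are the basic sets of a CSC space, with $k(y,(x,m),(x',m'))=(y,\max\{m,m'\})$. We say that the forest \emph{presents} a CSC space $X$ if the identity is a homeomorphism from $X$ to this space.

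\begin{lemma}\label{forest}
$\RCA$ proves that every $uT_3$ CSC space $X$ is presented by a forest. Given basic neighborhoods $O_x$ of the points $x\in X$, we can also require $C(x)\subseteq O_x$ for all $x$.
\end{lemma}
\begin{proof}
We will choose a basic neighborhood $N(x,0)$ for each $x$. Once it is chosen, we continue it in a fixed way: using $k$, let $N(x,n+1)$ be a basic neighborhood of $x$ inside the set that $R_0$ assigns to $x$ and $N(x,n)$, and also inside $U_n$ if $x\in U_n$. Put $N(x,-1)=X$. The sets $N(x,n)$ decrease, and:
\begin{enumerate}[label=(\alph*)]
\item if $x\in U_i$, then $N(x,i+1)\subseteq U_i$;
\item if $y\notin N(x,n)$, then $R_1$ gives a basic neighborhood of $y$ disjoint from $N(x,n+1)$.
\end{enumerate}
For $y\neq x$, some $U_i$ contains $x$ but not $y$. Indeed, $T_0$ gives a basic set containing exactly one of them, and if this one is $y$ we apply $R_1$. So by (a) we can compute the largest $n\geq-1$ with $y\in N(x,n)$. Call it $\ell(x,y)$.

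By recursion on $y\in X$, choose $N(y,0)\subseteq O_y$ so that for every $x<y$ in $X$
\begin{equation}\label{star}
N(y,0)\subseteq N(x,\ell)\setminus N(x,\ell+2),\qquad\text{where }\ell=\ell(x,y).
\end{equation}
For a single $x$ this is possible by (b), because $y\in N(x,\ell)\setminus N(x,\ell+1)$. The function $k$ combines the finitely many conditions. Each step computes one index from the earlier ones, so the recursion is available in $\RCA$.

Let the parent of $y$ be the largest $x<y$ such that $y\in N(x,0)$, and let the level of $y$ be $\ell(x,y)$. If there is no such $x$, let $y$ be a root. We claim that
\begin{equation}\label{cone}
N(x,1)\subseteq C(x)\subseteq N(x,0).
\end{equation}
By \eqref{star}, $N(y,0)\subseteq N(x,0)$ for each child $y$ of $x$. This gives the second inclusion, and with it $C(x)\subseteq O_x$. For the first, let $w\in N(x,1)$. By \eqref{star}, $N(x,0)$ contains no point less than $x$, so $w\geq x$. Let $y$ be the least ancestor of $w$ with $y\geq x$, and suppose that $y>x$. The set $N(y,0)$ meets $N(x,1)$ at $w$, so \eqref{star} rules out $\ell(x,y)=-1$. Hence $y\in N(x,0)$, and $y$ has a parent which is at least $x$. This contradicts the choice of $y$. So $y=x$ and $w\in C(x)$.

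If $y$ is a child of $x$ of level $\ell$, then $C(y)\subseteq N(x,\ell)\setminus N(x,\ell+2)$ by \eqref{star} and \eqref{cone}. So $C(y)$ lies in $N(x,m)$ when $\ell\geq m$, and it misses $N(x,m+1)$ when $\ell<m$. With \eqref{cone} this yields
\[
N(x,m+1)\subseteq C(x,m)\subseteq N(x,m).
\]
Thus $y\in C(x,m)$ implies $N(y,m+1)\subseteq C(x,m)$, and $y\in U_i$ implies $C(y,i+1)\subseteq U_i$. These witness that the identity is a homeomorphism.
\end{proof}

\section{Metrization}
Fix a forest on $X$. Let $x_0,\dots,x_n=x$ be the ancestors of $x$, starting with the root, and let $\ell_j$ be the level of $x_j$. Form the string
\[
w_x=(x_0+1)\;0^{\ell_1}\;(x_1+1)\;\cdots\;0^{\ell_n}\;(x_n+1),
\]
and let $b_x\in\N^\N$ be $w_x$ followed by zeros. The nonzero entries of $b_y$ list the ancestors of $y$, so
\begin{equation}\label{cyl}
y\in C(x,m)\quad\text{if and only if}\quad b_y\text{ begins with }w_x0^m.
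\end{equation}
For $x\neq y$ let $d(x,y)=2^{-j}$, where $j$ is least with $b_x(j)\neq b_y(j)$. By \eqref{cyl}, $C(x,m)$ is the closed ball about $x$ of radius $2^{-|w_x|-m}$. So the metric space $(X,d)$ is homeomorphic, by the identity, to the space of the forest.

\begin{thm}\label{met}
$\RCA$ proves that the following are equivalent for a CSC space $X$:
\begin{enumerate}
\item $X$ is $uT_3$.
\item $X$ is metrizable.
\item $X$ is homeomorphic to a subspace of $\Q$.
\item $X$ is homeomorphic to a closed subspace of $\Q$.
\item $X$ is homeomorphic to a $T_0$ space with an algebra of clopen sets.
\item $X$ is homeomorphic to an effectively zero dimensional $T_0$ space.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\to2)$ Present $X$ by a forest using Lemma \ref{forest}, and take the metric $d$ above.

$(2\to1)$ Given $x\in B(z,qa)$, search for a rational $p>0$ with $d(x,z)+2pa<qa$. Let $R_0$ give $B(x,pa)$, and for $y\notin B(z,qa)$ let $R_1$ give $B(y,pa)$.

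$(1\to5)$ Take the formal Boolean combinations of the sets $C(x,m)$ as basic sets. By \eqref{cyl}, membership of $y$ in such a combination $V$ depends only on the first $n$ entries of $b_y$, for an $n$ computable from $V$. So $y\in V$ implies $C(y,n)\subseteq V$, and the identity is a homeomorphism.

$(5\to6\to1)$ Complementation gives $G$. Given $G$, put $R_0(x,i)=i$ and $R_1(x,i,y)=G(y,i)$.

$(4\to3\to2)$ is immediate, using the usual metric of $\Q$.

$(1\to4)$ Replace each entry $e$ of $b_x$ by the self-delimiting string $1^e0$. Index the resulting binary sequence $c_x$ starting from $3$, and let
\[
q(x)=\sum_{j\geq3}\frac{c_x(j)}{j!}.
\]
This is a finite sum. We use the bound $\sum_{j>M}1/j!<1/(3\cdot M!)$ for $M\geq3$. Suppose that the code of $w_x0^m$ ends at position $M$. By \eqref{cyl}, $y\in C(x,m)$ if and only if $c_y$ and $c_x$ agree through position $M$. If they do, then $|q(x)-q(y)|<1/(3\cdot M!)$, and otherwise $|q(x)-q(y)|>2/(3\cdot M!)$. So $C(x,m)$ is the preimage of the interval of radius $1/(2\cdot M!)$ about $q(x)$. As $M>m$, the map $q$ is an embedding.

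To see that the range exists and is closed, we imitate Fourier's proof of the irrationality of Euler's number. Given $r\in\Q$, take $n\geq3$ such that $n!\,r$ is an integer. Let $I$ be the interval of radius $1/(2\cdot(n+1)!)$ about $r$, and suppose that $q(y)\in I$. For $M=n$ and $M=n+1$, both $r$ and the partial sum of $q(y)$ through position $M$ are multiples of $1/M!$, and they differ by less than $1/M!$. So both partial sums equal $r$, and $c_y(n+1)=0$. Hence $c_y$ through position $n+1$ codes a nonempty initial segment of $b_y$. If $x+1$ is the last nonzero entry of this segment, then $r=q(x)$ and $x<n$. We have shown that either $r=q(x)$ for some $x<n$, which is decidable, or $I$ misses the range of $q$.
\end{proof}

\section{Compactness and linear orders}
In this section we work in $\ACA$. By Observation \ref{unif} and Lemma \ref{forest}, every $T_3$ CSC space is then presented by a forest.

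\begin{lemma}\label{lc}
$\ACA$ proves the following:
\begin{enumerate}
\item In a space presented by a forest, no compact set contains a chain or an infinite row.
\item Every l.c.\ $T_2$ CSC space is $T_3$ and scattered.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S$ be a chain or a row. For each point $y$, the children of $y$ whose cones meet $S$ all have the same level. So $C(y,m)\cap S\subseteq\{y\}$ for large $m$. The basic sets containing at most one point of $S$ therefore cover the space, and if $S$ is infinite no finite number of them cover $S$.

(2) Let $x\in U_i\subseteq K$ with $K$ compact. For any $y$, the basic sets which miss some neighborhood of $y$ cover $X\setminus\{y\}$. If $y\notin K$, finitely many of them cover $K$, so $K$ is closed. If $y=x$, finitely many of them cover $K$ together with $U_i$. A neighborhood of $x$ which lies in $U_i$ and misses these finitely many sets has its closure in $U_i$. So $X$ is $T_3$.

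Now present $X$ by a forest, and suppose that $x\in Y=D(Y)$. Take $m$ such that $C(x,m)$ lies in a compact set. Each $y\in Y$ has a proper descendant in $Y\cap C(y,m)$. Iterating from $x$ gives a chain in $C(x,m)$, contrary to (1).
\end{proof}

\begin{prop}\label{wf}
$\ACA$ proves that if $X$ is presented by a well-founded forest, then:
\begin{enumerate}
\item $X$ is completely metrizable.
\item $X$ embeds into a well-order, and has a continuous bijection onto a well-order.
\item If $X$ is l.c., then $X$ is well-orderable.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $(y_n)_{n\in\N}$ is Cauchy for $d$, then $b_{y_n}$ converges coordinatewise to some $b$. The nonzero entries of $b$ list a root, a child of it, a child of that child, and so on. So there is a last one, say $x+1$. Then $b=b_x$, and $y_n$ converges to $x$.

(2) With the ancestors and levels of $x$ named as before, let $\alpha_x=(x_0,\ell_1,x_1,\dots,\ell_n,x_n)$. Let $T$ be the tree of initial segments of the sequences $\alpha_x\cat m$, for $x\in X$ and $m\in\N$. A path of $T$ would give a chain, so $<_{\mathrm{KB}}$ well-orders $T$. The sequence $(\alpha_x\cat m)_{m\in\N}$ increases with supremum $\alpha_x$. Hence the intervals $\mathopen]\alpha_x\cat m,\alpha_x]$ form a neighborhood basis at $\alpha_x$. Their preimages under $y\mapsto\alpha_y$ are the sets $C(x,m+1)$, so this map is an embedding. Let $\prec$ be the well-order it induces on $X$. Open intervals of $\prec$ are preimages of open intervals of $T$, so the identity from $X$ to $(X,\prec)$ is continuous.

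(3) First turn every member of an infinite row into a root. By Lemma \ref{lc}, for each $x$ and all large $m$ the set $C(x,m)$ contains no infinite row, and so it is unchanged. The new forest therefore still presents $X$. It is well-founded and its rows are finite. Form $\prec$ from this forest, and fix $x$ and $m$. The set $C(x,m)$ is $\prec$-convex with maximum $x$. The points below it make up the cones of the children of $x$ of level less than $m$, and the cones of the $\prec$-earlier siblings of the ancestors of $x$, where roots count as siblings. There are finitely many such cones, and each has a maximum. So $C(x,m)=\mathopen]a,x]$ for some $a\in X\cup\{-\infty\}$, and such intervals are open in a well-order. The identity is thus a homeomorphism.
\end{proof}

Without well-foundedness we use the alternating order familiar from continued fractions.

\begin{prop}\label{lynn}
$\ACA$ proves that every $T_3$ CSC space is orderable.
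\end{prop}
\begin{proof}
Present $X$ by a forest and add $1$ to every level. List each row, and also the set of roots, as $y_0<y_1<\cdots$, and make $y_{j+1}$ a child of $y_j$ of level $0$. This last step does not change the sets $C(x,m)$ with $m\geq1$. So we may assume that there is only one root and that each row has at most one member.

Now $x$ is determined by the sequence $(\ell_1,\dots,\ell_n,\infty)$. Order these sequences by their first difference, using the usual order and its reverse at alternate positions. Each $C(x,m)$ is convex and has $x$ at one end. Unless it is $\{x\}$, the child of $x$ of least level $\geq m$ is at the other end, because the direction alternates. So each $C(x,m)$, and in particular each cone, is a closed interval.

The complement of $C(x,m)$ is a finite union of such intervals. Namely, take the cones of the children of $x$ of level less than $m$ and, for each $j<n$, the set $C(x_j,\ell_{j+1}+1)$ and the cones of the children of $x_j$ of level less than $\ell_{j+1}$. So $C(x,m)$ is open in the order topology. Conversely, the sets $C(x,m)$ are convex and decrease to $\{x\}$, so each open interval containing $x$ contains one of them.
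\end{proof}

\section{Arithmetic comprehension}
The following space serves for every reversal to arithmetic comprehension, here and in Part II.

\begin{lemma}\label{K}
$\RCA$ proves that for each injection $g:\N\to\N$ there is a compact, scattered, $eT_2$ and $T_3$ CSC space $K$ such that each of the following implies that $\rng(g)$ exists:
\begin{enumerate}
\item $K$ has a continuous injection into a linear order or into a countable metric space.
\item $K$ has a rank.
\end{enumerate}
\end{lemma}
\begin{proof}
The points are $\infty$, $p_{e,i}$, $a_{e,i,s}$ and $r_t$, for $e,s,t\in\N$ and $i<3$. Block $e$ consists of the $p_{e,i}$ and $a_{e,i,s}$, together with $r_t$ if $g(t)=e$. Let $A_{e,i,n}=\{a_{e,i,s}:s\geq n\}$. The basic sets are
\begin{align*}
V(a_{e,i,s},n)&=\{a_{e,i,s}\},\\
V(p_{e,i},n)&=\begin{cases}\{p_{e,i}\}&\text{if }g(t)=e\text{ for some }t<n,\\ \{p_{e,i}\}\cup A_{e,i,n}&\text{otherwise,}\end{cases}\\
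V(r_t,n)&=\{r_t\}\cup\textstyle\bigcup_{i<3}A_{g(t),i,n},\\
V(\infty,n)&=\{\infty\}\cup(\text{the blocks }e\geq n).
\end{align*}
So block $e$ has three sequences of isolated points. They converge to the three points $p_{e,i}$ if $e\notin\rng(g)$, and they all converge to $r_t$ if $e=g(t)$.

The sets $V(x,n)$ decrease with $n$, and $y\in V(x,n)$ implies $V(y,n)\subseteq V(x,n)$. This gives $k$, as for forests. If $x\neq y$ and $n$ exceeds all their subscripts and block numbers, then $V(x,n)$ and $V(y,n)$ are disjoint, so $K$ is $eT_2$. Each $V(x,n)$ is closed, except when $x=p_{g(t),i}$ and $n\leq t$, so $K$ is $T_3$. In a nonempty subset, any $a_{e,i,s}$ is isolated. If there is none, any $p_{e,i}$ or $r_t$ is isolated, and otherwise the subset is $\{\infty\}$. So $K$ is scattered.

In any cover, one member contains $\infty$ and all blocks from some $n$ on. By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, both available in $\RCA$, the set $\{t:g(t)<n\}$ is finite. So the first $n$ blocks consist of finitely many convergent sequences with their limits and finitely many other points. Applying $\Sigma^0_1$ bounding to the limits, and then to the points left uncovered, gives a finite subcover. So $K$ is compact.

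(1) Countable metric spaces embed into $\Q$ by Theorem \ref{met}, so we may assume that $h$ is a continuous injection into a linear order. Given $e$, name the three points $p_{e,i}$ as $p^-,p,p^+$ so that $h(p^-)<h(p)<h(p^+)$. By continuity we can compute an $n$ such that $h$ maps $V(p^-,n)$ below $h(p)$ and $V(p^+,n)$ above $h(p)$. Suppose that $e=g(t)$ with $t\geq n$. Then every neighborhood of $r_t$ meets both of these sets. So $h(r_t)$ is neither above nor below $h(p)$, contrary to injectivity. Thus $e\in\rng(g)$ if and only if $g(t)=e$ for some $t<n$.

(2) Since $K$ has isolated points, a rank includes the set $K_1=D(K)$. We have $e\in\rng(g)$ if and only if $p_{e,0}\notin D(K)$.
\end{proof}

\begin{thm}\label{aca}
Each of the following is equivalent to arithmetic comprehension over $\RCA$:
\begin{enumerate}
\item All $T_3$ CSC spaces are metrizable.
\item All CSC spaces which are both $T_3$ and $eT_2$ are metrizable.
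\item All $T_3$ CSC spaces are orderable.
\item All compact $T_2$ CSC spaces are well-orderable.
\end{enumerate}
In (2), being metrizable may be replaced by any of the conditions of Theorem \ref{met}.
\end{thm}
\begin{proof}
In $\ACA$, (1) and (2) follow from Observation \ref{unif} and Theorem \ref{met}, and (3) is Proposition \ref{lynn}. By Lemma \ref{lc}, a compact $T_2$ CSC space is $T_3$ and any forest presenting it is well-founded. So Proposition \ref{wf} gives (4). Conversely, each statement applies to the space $K$ of Lemma \ref{K} and shows that $\rng(g)$ exists.
\end{proof}

\part{Scattered spaces and arithmetic transfinite recursion}
By Proposition \ref{wf}, it remains to present scattered spaces by well-founded forests, and to recover arithmetic transfinite recursion from a complete metric.

\section{Scattered spaces}
Transfinite recursion is used only in the next proposition.

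\begin{prop}\label{rank} \textbf{(Friedman \cite{Fr})}
$\ATR$ proves that every scattered CSC space $X$ has a rank.
\end{prop}
\begin{proof}
Let $\varphi(L)$ be the $\Sigma^1_1$ formula saying that $L$ is a linear order and that there are nonempty sets $Y_a\subseteq X$, for $a\in L$, with $Y_b\subseteq D(Y_a)$ whenever $a<_Lb$. If such an $L$ had a descending sequence $(a_n)_{n\in\N}$, then $\bigcup_nY_{a_n}$ would be nonempty and without isolated points. So $\varphi$ holds only of well-orders. By Theorem \ref{facts}(3), it fails for some well-order $R$. Iterate $D$ along $R$, starting from $X$. Since $\varphi(R)$ fails, some $X_r$ is empty, and so $R$ is a rank.
\end{proof}

\begin{lemma}\label{getwf}
$\ACA$ proves that a $T_3$ CSC space $X$ is presented by a well-founded forest if it is scattered and has a rank, or if it has a continuous injection into a well-order.
\end{lemma}
\begin{proof}
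We find a map $\rho$ from $X$ into a well-order, and basic neighborhoods $O_x$, such that $\rho(y)<\rho(x)$ for all $y\in O_x\setminus\{x\}$. In the first case $\bigcap_rX_r$ is empty, so each $x$ is an isolated point of a unique $X_r$. Let $\rho(x)=r$ and choose $O_x$ with $O_x\cap X_r=\{x\}$. In the second case let $\rho$ be the injection, and choose $O_x$ inside the preimage of the open set $\mathopen]-\infty,\rho(x)]$. Lemma \ref{forest} gives a forest with $C(x)\subseteq O_x$. Along a chain $\rho$ would strictly decrease, so there is no chain.
\end{proof}

\section{Complete metrizability}
A complete metric on the space of a tree gives an eventual bound on each path of the tree. K\H{o}nig's lemma then makes the existence of a path arithmetical.

\begin{lemma}\label{rev}
Over $\ACA$, suppose that every l.c.\ $T_2$ CSC space has a continuous injection into a complete countable metric space. Then arithmetic transfinite recursion holds.
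\end{lemma}
\begin{proof}
We use Theorem \ref{facts}(4). Let $(T_n)_{n\in\N}$ be trees with at most one path each. Make $X=\{(n)\cat\sigma:\sigma\in T_n\}$ into a forest, in which $x\cat i$ is a child of $x$ of level $i$. The space of this forest is metrizable, and hence $T_2$.

We check that it is l.c. At most one child of $x$ has a chain in its cone, so some $C(x,m)$ contains no chain. Suppose that a cover of $C(x,m)$ has no finite subcover. Some member of it contains a set $C(x,m')$, and $C(x,m)\setminus C(x,m')$ is a finite union of cones of children of $x$. So one of these cones has no finite subcover. Repeating the argument, always with the least such child, produces a chain in $C(x,m)$. This contradiction shows that $C(x,m)$ is compact.

Let $h$ be a continuous injection of $X$ into a complete countable metric space $(Y,d)$, with $Y\subseteq\N$. For each $x\in X$ choose a positive rational $\varepsilon_x\leq2^{-|x|}$ such that
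\[
\varepsilon_x<d(h(x),z)\qquad\text{for all }z\in Y\setminus\{h(x)\}\text{ with }z\leq|x|.
\]
Then choose $m(x)$ such that $h$ maps $C(x,m(x))$ into the ball of radius $\varepsilon_x$ about $h(x)$. Call the step from $x$ to $x\cat i$ long if $i\geq m(x)$.

Consider a path $x_0,x_1,\dots$ of the forest. If the step from $x_j$ is long, then all later terms lie in $C(x_j,m(x_j))$. Suppose that this happens for infinitely many $j$. Then $(h(x_j))_{j\in\N}$ is Cauchy, and its limit $z\in Y$ satisfies $d(h(x_j),z)\leq\varepsilon_{x_j}$ for each of these $j$. Once $|x_j|\geq z$, this forces $h(x_j)=z$, contrary to injectivity. So every path has only finitely many long steps.

The descendants of a point $x$ which are reached from $x$ without long steps form a finitely branching tree. By the previous paragraph and K\H{o}nig's lemma, $T_n$ has a path if and only if this tree is infinite for some $x\in X$ extending $(n)$. This condition is arithmetical, so $\{n:T_n\text{ has a path}\}$ exists.
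\end{proof}

\begin{thm}\label{atr}
Each of the following is equivalent to arithmetic transfinite recursion over $\RCA$:
\begin{enumerate}
\item All l.c.\ $T_2$ CSC spaces are well-orderable.
\item All scattered $T_3$ CSC spaces embed into well-orders.
\item All scattered $T_3$ CSC spaces have continuous bijections onto well-orders.
\item All scattered $T_3$ CSC spaces have ranks.
\item All scattered $T_3$ CSC spaces are completely metrizable.
\item All scattered $T_3$ CSC spaces embed into completely metrizable CSC spaces.
\end{enumerate}
\end{thm}
\begin{proof}
In $\ATR$, Proposition \ref{rank} gives (4). By Lemma \ref{getwf}, every scattered $T_3$ CSC space is then presented by a well-founded forest. This includes the l.c.\ $T_2$ spaces, by Lemma \ref{lc}. The other five statements follow from Proposition \ref{wf}.

Conversely, assume any one of the six statements. Applying it to the space $K$ of Lemma \ref{K} gives arithmetic comprehension. Now let $X$ be l.c.\ and $T_2$, and hence $T_3$ and scattered. Under any of (1)--(4), Lemma \ref{getwf} and Proposition \ref{wf} show that $X$ is completely metrizable. So in all six cases $X$ embeds into a complete countable metric space, and Lemma \ref{rev} applies.
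\end{proof}

\section{Summary}
The results correspond to those of \cite{Ge} as follows.
\begin{enumerate}
\item Theorem \ref{met} is \cite[Theorem 5.13]{Ge}, with the two further conditions listed in \cite[Section 8]{Ge}.
\item Theorem \ref{aca} contains \cite[Theorems 5.17 and 7.3]{Ge}, and the orderability of $T_3$ spaces and well-orderability of compact $T_2$ spaces from \cite[Theorem 8.1]{Ge}.
\item Theorem \ref{atr} is the union of \cite[Theorems 11.14 and 12.13]{Ge}.
\end{enumerate}
We have not reproved the other results of \cite{Ge}. They include those on pseudometrics, on well-ordering compact spaces below $\ACA$, on $\Pi^1_1$ comprehension, and the remaining equivalents of $\ACA$ and $\ATR$ in its two summaries.

\end{document}
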